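\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Si}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Arf}{\operatorname{Arf}}

\title{Orbits of line fields via twists along homologous curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lekili and Polishchuk that classifies
line fields on a surface with boundary up to the action of the mapping class
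group. Two line fields with the same boundary winding numbers differ by a
multiple of the class dual to one simple closed curve, and we cancel this
difference by twisting along curves homologous to it. The proof also shows that
in genus at least two any two line fields in the same orbit are related by at
most two Dehn twists. As an application we recover the numerical criterion for
derived equivalence of homologically smooth graded gentle algebras.
\end{abstract}

\maketitle

\section*{Introduction}

A $\Z$-grading on the Fukaya category of an oriented surface $\Si$ is specified
by a line field $\eta$ on $\Si$. Together with a finite set of stops
$\La\subset\partial\Si$, it determines a partially wrapped Fukaya category
$\WW(\Si,\La;\eta)$. Haiden, Katzarkov and Kontsevich \cite{HKK} described these
categories by graded gentle algebras, and Lekili and Polishchuk \cite{LP} showed
that every homologically smooth graded gentle algebra occurs in this way. A
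diffeomorphism that preserves the stops and the homotopy class of the line field
therefore gives a derived equivalence, and one wants to know when such a
diffeomorphism exists.

The answer is the classification theorem \cite[Thm.~1.2.4]{LP}, which we reprove
in full (see Theorem \ref{orbits}). The mapping class group orbit of a line field
is determined by its winding numbers along the boundary, together with a greatest
common divisor in genus $1$, and with a parity and an Arf invariant in higher
genus.

The proof in \cite{LP} for genus $\ge 2$ has three stages. The problem is first
reduced modulo $4$ by an argument of Kawazumi \cite{K}, who had treated vector
fields following Johnson \cite{J1,J2}. Then the orbits of $\Z_4$-valued quadratic
functions are studied by means of transvections. The remaining case is referred
to the classification of quadratic forms over $\Z_2$. Another method, used for
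framings and $r$-spin structures by Randal-Williams \cite{RW}, Geiges and Gonzalo
\cite{GG}, and Runkel and Szegedy \cite{RS}, records the winding numbers of a
basis of curves and brings this list to a normal form by a sequence of moves.

We replace these reductions by one observation (see Lemma \ref{key}). Two line
fields with the same boundary winding numbers lie on a line $\eta+\Z\ga^*$, where
$\ga^*$ is dual to a simple closed curve $\ga$. The twist along $\ga$ translates
this line by the winding number of $\ga$. Moving $\ga$ across a hole or a handle
does not change the line, but it changes the length of the translation by a known
amount. In genus $\ge2$ the resulting translations generate a subgroup of index
$1$, $2$ or $4$, and the theorem follows in two short paragraphs. No normal form,
symplectic group or classification of quadratic forms is needed. The same lemma
and the Euclidean algorithm settle genus $1$. We also prove that the invariants
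are well defined, so that the only inputs are the standard facts recalled in
Sec.~\ref{basics}.

The ingredients have precedents. Twisting along the class dual to a difference is
the method of \cite[Sec.~1]{K} modulo $2$ and of \cite{LP} modulo $4$, and our
auxiliary class in the odd case is adapted from \cite{LP}. The effect of a
bounding pair map on winding numbers is used in \cite{J2,K}, and moving a curve
across a hole or a handle is a case of the curve-arc sum, used extensively by
Salter \cite{S}. Our contribution is to apply these twists directly, over $\Z$,
to the one curve singled out by the two line fields.

In Sec.~\ref{gentle} we deduce the criterion of \cite{LP} for derived equivalence
of gentle algebras (see Corollary \ref{criterion}). That section follows
\cite{HKK,LP} and claims no novelty. It is included so that the criterion, too,
is obtained without quoting a result of \cite{LP}. For the converse of the
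criterion see \cite{APS,O,JSW}.

\section{Line fields on surfaces}

\subsection{Basics on line fields}\label{basics}

Let $\Si$ be a compact connected oriented surface of genus $g$, whose boundary
components $\partial_1,\dots,\partial_d$, $d\ge1$, carry the boundary
orientation. Let $\ov\Si$ be the closed surface obtained by capping them with
disks. The mapping class group $\MM(\Si)$ consists of the isotopy classes of
orientation preserving diffeomorphisms that fix $\partial\Si$ pointwise
(homeomorphisms give the same group). It acts by pullback on the set $G(\Si)$ of
homotopy classes of line fields, i.e., of sections of $\mathbb{P}(T\Si)$. We write
$\eta\sim\theta$ if $\eta$ and $\theta$ lie in one orbit. Curves are closed,
oriented and immersed, and greatest common divisors are non-negative.

The angle from $\eta$ to the tangent line of a curve $\ga$ is a map
$S^1\to\R/\pi\Z$. Its degree is the \emph{winding number} $w_\eta(\ga)$. It is
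invariant under regular homotopy and changes sign when $\ga$ is reversed. For a
union of curves we add the winding numbers.

Two line fields differ by a map $\Si\to\R/\pi\Z$. Hence $G(\Si)$ is a torsor over
$H^1(\Si)=H^1(\Si;\Z)$, and we choose the sign of the action so that
\begin{equation}\label{torsor}
w_{\eta+c}(\ga)=w_\eta(\ga)+c(\ga).
\end{equation}
Since $T\Si$ is trivial, some line field is spanned by a vector field, and all
its winding numbers are even. So by \eqref{torsor}, for every $\eta$ the parity
of $w_\eta$ is given by a homomorphism
\[ \ell_\eta:H_1(\Si)\to\Z_2. \]

For a compact subsurface $S\subset\Si$, the Poincar\'e--Hopf theorem says that
\begin{equation}\label{PH}
w_\eta(\partial S)=2\chi(S).
\end{equation}

For $a\in H_1(\Si)$, define $a^*\in H^1(\Si)$ by $a^*(x)=a\cdot x$. The Dehn
twist $T_\ga$ along a simple curve $\ga$ inserts a copy of $\pm\ga$ into a curve
$\delta$ at each crossing with $\ga$. For the appropriate choice of handedness
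this gives the classical formula
$w_\eta(T_\ga\delta)=w_\eta(\delta)+(\ga\cdot\delta)\,w_\eta(\ga)$
(see \cite{C,HJ}), that is,
\begin{equation}\label{twist}
T_\ga^*\eta=\eta+w_\eta(\ga)\,\ga^*.
\end{equation}

Finally, let $g\ge1$. Every primitive class in $H_1(\ov\Si)$ is represented by a
simple curve \cite[Prop.~6.2]{FM}, which is non-separating and can be moved off
the caps. Now $H_1(\ov\Si)$ is the quotient of $H_1(\Si)$ by the boundary
classes, so every $a\in H_1(\Si)$ can be written as
\begin{equation}\label{primitive}
a=k[\ga]+\text{boundary classes},\qquad
k\in\Z,\quad \ga\text{ simple and non-separating}.
\end{equation}
The intersection form on $H_1(\ov\Si)$ is unimodular. Thus if $\eta$ and $\theta$
have the same boundary winding numbers, then for some $a$ as in \eqref{primitive}
we have
\begin{equation}\label{difference}
\theta=\eta+a^*=\eta+k\ga^*.
\end{equation}

\subsection{Invariants of a line field}

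Put $\sigma(\eta)=0$ if $\ell_\eta=0$, and $\sigma(\eta)=1$ otherwise. When
$g=1$, choose simple curves $\alpha,\beta\subset\Si$ that form a basis of
$H_1(\ov\Si)$, and put
\[
\wt A(\eta)=\gcd\bigl(w_\eta(\alpha),\,w_\eta(\beta),\,
w_\eta(\partial_1)+2,\dots,w_\eta(\partial_d)+2\bigr).
\]

\begin{lem}\label{gcd}
The number $\wt A(\eta)$ does not depend on $\alpha$ and $\beta$.
\end{lem}

\begin{proof}
Identify $\ov\Si$ with $\R^2/\Z^2$, and let $\eta_0$ be a constant line field.
It has winding number $-2$ along each $\partial_i$. It has winding number $0$
along each non-separating simple curve, since such a curve is isotopic in
$\ov\Si$ to a straight one. Write $\eta=\eta_0+c$ on $\Si$. The numbers defining
$\wt A(\eta)$ are the values of $c$ on $\alpha,\beta,\partial_1,\dots,\partial_d$,
which generate $H_1(\Si)$. So $\wt A(\eta)$ generates the image of
$c:H_1(\Si)\to\Z$.
\end{proof}

Now suppose that
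\begin{equation}\label{spin}
\sigma(\eta)=0\quad\text{and}\quad w_\eta(\partial_i)\equiv2 \pmod 4
\ \text{ for all } i.
\end{equation}
Choose simple curves $\alpha_j,\beta_j\subset\Si$, $j=1,\dots,g$, that form a
symplectic basis of $H_1(\ov\Si)$, and put
\begin{equation}\label{arf}
\Arf(\eta)=\sum_{j=1}^g\Bigl(\frac{w_\eta(\alpha_j)}2+1\Bigr)
\Bigl(\frac{w_\eta(\beta_j)}2+1\Bigr)\in\Z_2.
\end{equation}
This is the invariant $A(\eta)$ of \cite{LP}. The next lemma is due to Johnson
\cite{J1} and Arf \cite{A}; we include a proof.

\begin{lem}\label{quadratic}
Under the assumption \eqref{spin}, $\Arf(\eta)$ does not depend on the basis.
\end{lem}

\begin{proof}
For a union $C$ of $m$ curves in general position with $p$ double points, put
$q(C)=\frac12w_\eta(C)+m+p\in\Z_2$. This does not depend on the orientations, and
\begin{equation}\label{sum}
q(C\cup C')=q(C)+q(C')+C\cdot C'.
\end{equation}
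The oriented smoothing of a double point preserves $w_\eta(C)$ and the homology
class, and changes both $m$ and $p$ by one. So it preserves $q$. If $C$ is zero
in $H_1(\ov\Si;\Z_2)$, then its complete smoothing, together with some of the
$\partial_i$, bounds a subsurface $S\subset\Si$. Since $q(\partial_i)=0$, formula
\eqref{PH} gives
\[ q(C)=q(\partial S)=\chi(S)+\#\pi_0(\partial S)=0 \quad\text{in }\Z_2. \]
By \eqref{sum}, $q$ therefore descends to a quadratic form on
$H_1(\ov\Si;\Z_2)$. The sum $\sum_x(-1)^{q(x)}$ over this space factors over the
planes $\langle\alpha_j,\beta_j\rangle$, with factors
$2(-1)^{q(\alpha_j)q(\beta_j)}$. So it equals $2^g(-1)^{\Arf(\eta)}$ for every
choice of the basis.
\end{proof}

\subsection{Orbits of the mapping class group}

For $g\ge1$, let $N(\eta)$ be the greatest common divisor of the numbers
$w_\eta(\partial_i)+2$ and, if $g\ge2$, of the number $4$.

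\begin{lem}\label{key}
Let $\ga$ be a non-separating simple curve. If $k$ is divisible by
$\gcd(w_\eta(\ga),N(\eta))$, then $\eta+k\ga^*\sim\eta$.
\end{lem}

\begin{proof}
Cutting $\Si$ along $\ga$ gives a connected surface of genus $g-1$. Joining the
left side of $\ga$ to $\partial_i$ by an arc and thickening, we get a pair of
pants with oriented boundary $\ga+\partial_i-\ga_i$, for some simple curve
$\ga_i$. If $g\ge2$, then joining it instead to a one-holed torus gives a
subsurface of genus $1$ with oriented boundary $\ga-\ga_0$. By \eqref{PH},
\[
w_\eta(\ga_i)=w_\eta(\ga)+w_\eta(\partial_i)+2,\qquad
w_\eta(\ga_0)=w_\eta(\ga)+4.
\]
Let $\delta$ be $\ga$ or one of these curves. Then $\delta^*=\ga^*$ and
$\ga\cdot\delta=0$, so \eqref{torsor} and \eqref{twist} give
\[
T_\delta^*(\eta+m\ga^*)=\eta+\bigl(m+w_\eta(\delta)\bigr)\ga^*
\qquad\text{for all } m\in\Z.
\]
Thus these twists act on $\eta+\Z\ga^*$ by translations, and the numbers
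$w_\eta(\delta)$ generate the subgroup $w_\eta(\ga)\Z+N(\eta)\Z$.
\end{proof}

\begin{thm}[{\cite[Thm.~1.2.4]{LP}}]\label{orbits}
Let $\eta$ and $\theta$ be line fields on $\Si$.
\begin{itemize}
\item[(i)] For $g=0$, they are homotopic if and only if
$w_\eta(\partial_i)=w_\theta(\partial_i)$ for all $i$, and $\MM(\Si)$ acts
trivially on $G(\Si)$.
\item[(ii)] For $g=1$, we have $\eta\sim\theta$ if and only if
$w_\eta(\partial_i)=w_\theta(\partial_i)$ for all $i$ and
$\wt A(\eta)=\wt A(\theta)$.
\item[(iii)] For $g\ge2$, we have $\eta\sim\theta$ if and only if
$w_\eta(\partial_i)=w_\theta(\partial_i)$ for all $i$,
$\sigma(\eta)=\sigma(\theta)$, and, when \eqref{spin} holds,
$\Arf(\eta)=\Arf(\theta)$. The condition on $\sigma$ is automatic if some
$w_\eta(\partial_i)$ is odd.
\end{itemize}
\end{thm}

\begin{proof}
For $f\in\MM(\Si)$ we have $w_{f^*\eta}(\ga)=w_\eta(f(\ga))$. So $f$ preserves the
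boundary winding numbers and $\sigma$, and by Lemmas \ref{gcd} and
\ref{quadratic} it preserves $\wt A$ and $\Arf$. Assume conversely that the
invariants of $\eta$ and $\theta$ agree.

\smallskip\noindent
(i) The boundary classes generate $H_1(\Si)$, so $\theta=\eta$ in $G(\Si)$ by
\eqref{torsor}. Taking $\theta=f^*\eta$ shows that the action is trivial.

\smallskip\noindent
(ii) Orient $\alpha,\beta$ so that $\alpha\cdot\beta=1$, and put $N=N(\eta)$. A
line field with the given boundary winding numbers is determined by its winding
numbers $(x,y)$ along $\alpha$ and $\beta$. By \eqref{twist}, $T_\alpha$ and
$T_\beta$ send $(x,y)$ to $(x,y+x)$ and $(x-y,y)$, so the Euclidean algorithm
gives $(x,y)\sim(\gcd(x,y),0)$. Lemma \ref{key} with $\ga=\alpha$ gives
$(x,y)\sim(x,y+N)$. Hence
\[
(x,y)\sim(\gcd(x,y),0)\sim(\gcd(x,y),N)\sim(\gcd(x,y,N),0).
\]
The last pair is $(\wt A(\eta),0)$ for both $\eta$ and $\theta$.

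\smallskip\noindent
(iii) Write $\theta=\eta+a^*=\eta+k\ga^*$ as in \eqref{difference}. Note that
$n=\gcd(w_\eta(\ga),N(\eta))$ divides $4$.

\emph{Suppose $\sigma(\eta)=\sigma(\theta)=0$.} Complete $\alpha_1=\ga$ to a
symplectic basis of simple curves $\alpha_j,\beta_j$. Passing from $\eta$ to
$\theta$ adds $k$ to the winding number of $\beta_1$ and does not change the
others. So $k$ is even, and Lemma \ref{key} applies unless $n=4$. If $n=4$, then
\eqref{spin} holds and $w_\eta(\ga)/2+1$ is odd, so \eqref{arf} gives
$\Arf(\theta)-\Arf(\eta)=k/2$. Hence $4$ divides $k$, and Lemma \ref{key} applies
again.

\emph{Suppose $\sigma(\eta)=\sigma(\theta)=1$.} If $\ell_\eta(a)=1$, then by
\eqref{primitive} one of the numbers $w_\eta(\ga)$, $w_\eta(\partial_i)$ is odd.
So $n=1$, and Lemma \ref{key} applies. This argument shows, for any line field
$\xi$ and any $x\in H_1(\Si)$, that
\begin{equation}\label{odd}
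\ell_\xi(x)=1\quad\Longrightarrow\quad \xi+x^*\sim\xi.
\end{equation}
If $\ell_\eta(a)=0$, then also $\ell_\theta(a)=\ell_\eta(a)+a\cdot a=0$. A group
is not the union of two proper subgroups, so some $b\in H_1(\Si)$ has
$\ell_\eta(b)=\ell_\theta(b)=1$. Two applications of \eqref{odd} give
\[ \eta\ \sim\ \eta+b^*\ =\ \theta+(b-a)^*\ \sim\ \theta. \qedhere \]
\end{proof}

\begin{rmk}
For $g\ge2$, equivalent line fields are related by at most two Dehn twists, each
of either handedness. Indeed, put $w=w_\eta(\ga)$ and $N=N(\eta)$. The
construction in Lemma \ref{key} can be iterated, and using the right side of
$\ga$ reverses the signs of the increments. So simple curves $\delta$ with
$\delta^*=\ga^*$ realize all winding numbers in $w+N\Z$, and one twist achieves
any $k\in\pm w+N\Z$. Since $N$ divides $4$, every multiple of $\gcd(w,N)$ is such
a number or a sum of two of them. In \eqref{odd}, either $N=1$ or both $k$ and
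$w$ are odd, so each application takes only one twist.
\end{rmk}

Call a triple $(\Si,\La;\eta)$, with $\La\subset\partial\Si$ finite, a
\emph{graded surface}. An orientation preserving diffeomorphism between graded
surfaces is \emph{graded} if it matches the stops and the homotopy classes of the
line fields.

\begin{cor}\label{graded}
Two graded surfaces are related by a graded diffeomorphism if and only if some
bijection between their boundary components preserves the numbers of stops and
the winding numbers, and the further invariants in Theorem \ref{orbits} agree.
\end{cor}

\begin{proof}
Only sufficiency needs proof. By \eqref{PH} we have
$4-4g=\sum_i(w_\eta(\partial_i)+2)$, so the genera agree. Hence some orientation
preserving diffeomorphism realizes the bijection and matches the stops. By
Theorem \ref{orbits} it can be corrected by a mapping class, which does not move
the stops, so as to match the line fields.
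\end{proof}

\section{Gentle algebras and Fukaya categories}\label{gentle}

\subsection{The surface of a gentle algebra}

Fix a field $\K$. For a graded algebra $A$, let $D(A)$ be the derived category of
perfect dg-modules. We use two facts about the split-closed category
$\WW(\Si,\La;\eta)$ from \cite[Sec.~3]{HKK}, in the conventions of \cite{LP}.
\begin{itemize}
\item[(a)] A graded diffeomorphism induces an equivalence of these categories.
\item[(b)] Suppose that disjoint arcs $L_v$, with ends on
$\partial\Si\setminus\La$, cut $\Si$ into polygons with exactly one stop each.
Take the arcs perpendicular to $\partial\Si$ and to $\eta$. Then
$\WW(\Si,\La;\eta)\simeq D(\K Q/I)$, where the vertices of $Q$ are the arcs and
the arrows are the oriented boundary segments without stops between consecutive
ends of arcs. The degree of an arrow is minus the winding number along it. The
ideal $I$ is generated by the products of two arrows that are not consecutive
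along $\partial\Si$.
\end{itemize}

Let $Q$ be a finite connected quiver with at least one arrow, and with a degree
$|\alpha|\in\Z$ for each arrow $\alpha$. Let $I$ be generated by paths of length
two. Call a path \emph{forbidden} if all its subpaths of length two lie in $I$,
and \emph{permitted} if none does. The algebra $A=\K Q/I$ is \emph{gentle} if at
most two arrows enter and at most two leave each vertex, and each arrow has, at
each end, at most one forbidden and at most one permitted extension by an arrow.
Maximal forbidden or permitted paths are called \emph{threads}.

Give a forbidden thread with arrows $\alpha_1,\dots,\alpha_{m-1}$ the weight
$2-m+\sum|\alpha_j|$, and give a permitted thread or cycle the weight
$-\sum|\alpha_j|$. The algorithm of \cite{AAG} arranges the threads, including
certain trivial ones, into alternating cyclic words, in which neighbours share an
end vertex but not the arrow at that end. Each such word, and each permitted
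cycle, gives a pair $(n,n-w)$, where $n$ is its number of forbidden threads and
$w$ is its total weight. For homologically smooth $A$ these pairs are the
\emph{AAG-invariants}, as defined in \cite[Sec.~3.1]{LP}.

\begin{prop}[{\cite[Thm.~3.2.2]{LP}}]\label{model}
For a homologically smooth graded gentle algebra $A$ there is a graded surface
with $D(A)\simeq\WW(\Si_A,\La_A;\eta_A)$ and $\chi(\Si_A)=|Q_0|-|Q_1|$. The
AAG-invariants of $A$ are the pairs $(n_i,n_i-w_{\eta_A}(\partial_i))$, where
$n_i$ is the number of stops on $\partial_i$.
\end{prop}

\begin{proof}
By smoothness, the sum $M$ of the vertex simple modules is perfect, so
$\operatorname{Ext}^*(M,M)$ is finite-dimensional. The Koszul resolution of $M$
is minimal and has one generator for each forbidden path. So there are finitely
many such paths, and the forbidden threads partition the arrows. By gentleness
they visit each vertex once or twice. Add a trivial thread at each vertex that is
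visited once.

For a forbidden thread
$v_1\xrightarrow{\alpha_1}\cdots\xrightarrow{\alpha_{m-1}}v_m$, take an oriented
$2m$-gon with sides $L_{v_1},\alpha_1,\dots,\alpha_{m-1},L_{v_m},s$ in this
order, and put a stop on $s$. Choose a line field on it, perpendicular to the
sides $L_{v_j}$, with winding numbers $-|\alpha_j|$ along $\alpha_j$ and
$2-m+\sum|\alpha_j|$ along $s$. It exists because these numbers and the $2m$ right
angles add up to $2$. Glue the two sides labelled $L_v$ for every $v$, compatibly
with the orientations. This gives a connected graded surface. It has
$2|Q_0|-|Q_1|$ polygons and $|Q_0|$ arcs, whence its Euler characteristic.

If $\alpha$ enters $v$ and $\beta$ leaves $v$, then $\beta\alpha\in I$ exactly
when they adjoin the same copy of $L_v$. Otherwise they adjoin different copies
and become consecutive along $\partial\Si_A$. So (b) gives the equivalence. Along
a boundary component one reads either a permitted cycle, or sides $s$ alternating
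with permitted threads, possibly trivial. Replacing each $s$ by its forbidden
thread gives the cyclic words above, and the winding numbers are the weights by
construction.
\end{proof}

\subsection{Derived equivalences}

\begin{cor}[{\cite[Cor.~3.2.4]{LP}}]\label{criterion}
Let $A$ and $B$ be homologically smooth graded gentle algebras with the same
AAG-invariants. If $\eta_A$ and $\eta_B$ have the same $\wt A$ in genus $1$, or
the same $\sigma$ and (when defined) the same $\Arf$ in genus $\ge2$, then
$D(A)\simeq D(B)$. In genus $0$ no further condition is needed.
\end{cor}

\begin{proof}
By Proposition \ref{model} and Corollary \ref{graded}, the two surfaces are
related by a graded diffeomorphism. Now apply (a) and Proposition \ref{model}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APS} C. Amiot, P.-G. Plamondon, S. Schroll, \emph{A complete derived
invariant for gentle algebras via winding numbers and Arf invariants},
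arXiv:1904.02555.

\bibitem{A} C. Arf, \emph{Untersuchungen \"uber quadratische Formen in K\"orpern
der Charakteristik 2, I}, J. Reine Angew. Math. 183 (1941), 148--167.

\bibitem{AAG} D. Avella-Alaminos, C. Geiss, \emph{Combinatorial derived
invariants for gentle algebras}, J. Pure Appl. Algebra 212 (2008), 228--243.

\bibitem{C} D. R. J. Chillingworth, \emph{Winding numbers on surfaces, I},
Math. Ann. 196 (1972), 218--249.

\bibitem{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups},
Princeton University Press, 2012.

\bibitem{GG} H. Geiges, J. Gonzalo P\'erez, \emph{Generalised spin structures on
2-dimensional orbifolds}, arXiv:1004.1979.

\bibitem{HKK} F. Haiden, L. Katzarkov, M. Kontsevich, \emph{Flat surfaces and
stability structures}, Publ. Math. IH\'ES 126 (2017), 247--318.

\bibitem{HJ} S. Humphries, D. Johnson, \emph{A generalization of winding number
functions on surfaces}, Proc. London Math. Soc. 58 (1989), 366--386.

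\bibitem{JSW} H. Jin, S. Schroll, Z. Wang, \emph{A complete derived invariant and
silting theory for graded gentle algebras}, arXiv:2303.17474.

\bibitem{J1} D. Johnson, \emph{Spin structures and quadratic forms on surfaces},
J. London Math. Soc. 22 (1980), 365--373.

\bibitem{J2} D. Johnson, \emph{An abelian quotient of the mapping class group
$\mathcal{I}_g$}, Math. Ann. 249 (1980), 225--242.

\bibitem{K} N. Kawazumi, \emph{The mapping class group orbits in the framings of
compact surfaces}, arXiv:1703.02258.

\bibitem{LP} Y. Lekili, A. Polishchuk, \emph{Derived equivalences of gentle
algebras via Fukaya categories}, Math. Ann. 376 (2020), 187--225;
arXiv:1801.06370.

\bibitem{O} S. Opper, \emph{On auto-equivalences and complete derived invariants
of gentle algebras}, arXiv:1904.04859.

\bibitem{RW} O. Randal-Williams, \emph{Homology of the moduli spaces and mapping
class groups of framed, $r$-Spin and Pin surfaces}, J. Topol. 7 (2014), 155--186.

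\bibitem{RS} I. Runkel, L. Szegedy, \emph{Topological field theory on $r$-spin
surfaces and the Arf invariant}, arXiv:1802.09978.

\bibitem{S} N. Salter, \emph{Monodromy and vanishing cycles in toric surfaces},
Invent. Math. 216 (2019), 153--213.

\end{thebibliography}

\end{document}
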